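\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\cE}{{\cal E}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill Q.E.D.\medskip}

\begin{document}

\begin{center}
{\Large\bf A LOCAL PROOF OF PSEUDO-LOCALITY\\[4pt] FOR A COUPLED RICCI FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the pseudo-locality theorem of Guo, Huang and Phong for the Ricci flow coupled with a scalar field. It rests on a weighted entropy formula, the maximum principle, and a Taylor expansion. It needs no a priori bound on the scalar field or on the curvature, and completeness can be replaced by the relative compactness of one ball at each time.
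\end{abstract}

\section{Introduction}

Einstein's equation with a massless scalar field has as its parabolic counterpart the following system for a metric $g(t)$ and a function $\phi(t)$ on an $n$-dimensional manifold $M$,
\begin{equation}\label{flow}
\p_t g=-2Ric+2\,d\phi\otimes d\phi,\qquad \p_t\phi=\Delta\phi .
\end{equation}
Its basic theory is due to List \cite{L}, and was extended to harmonic maps by M\"uller \cite{M2}. The roles of the Ricci and scalar curvatures are played by
\[
Sic=Ric-d\phi\otimes d\phi,\qquad S=R-|\na\phi|^2 .
\]
Guo, Huang and Phong \cite{GHP} showed that Perelman's pseudo-locality theorem \cite{P} holds for (\ref{flow}). Our purpose is to give a simpler proof of their theorem, in the following stronger form. We write $B_t(x,r)$ for the balls of $g(t)$, and $c_n$ for the Euclidean isoperimetric constant.

\begin{theorem}\label{main}
{\rm [Pseudo-locality]} For $n\ge2$ and $\alpha\in(0,1]$ there are $\ve,\delta\in(0,\frac1{10})$, depending only on $n$ and $\alpha$, such that the following holds. Let $(g,\phi)$ be a smooth solution of (\ref{flow}) on $M\times[0,T]$, $T\le(\ve r_0)^2$, such that $B_t(p,r_0)$ is relatively compact for each $t$. Assume that at time $0$

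\smallskip
{\rm (1)} $S\ge-r_0^{-2}$ on $B_0(p,r_0)$;

{\rm (2)} $Area(\p\Omega)^n\ge(1-\delta)c_nVol(\Omega)^{n-1}$ for all smooth domains $\Omega\Subset B_0(p,r_0)$.

\smallskip\noindent
Then $|Rm|+|\na\phi|^2\le\alpha/t$ on $B_t(p,r_0/10)$ for all $t\in(0,T]$.
\end{theorem}

Theorem 1 of \cite{GHP} assumes in addition that the time slices are complete and that $|\phi(0)|\le C$ on the initial ball. Its conclusion is $|Rm|\le\alpha/t+(\ve r_0)^{-2}$ within distance $\ve r_0$ of $p$, so it is contained in Theorem \ref{main}. (The bound in (1) is misprinted there as $-r_0^2$; the proof is carried out for $r_0=1$.)

\medskip
The proof in \cite{GHP}, like its extension to harmonic maps by Di Matteo \cite{D}, follows Perelman. It uses the differential Harnack inequality for the conjugate heat kernel, limits of flows and of their kernels, and the rigidity of solitons. For the Ricci flow there are several other proofs. Chau, Tam and Yu \cite{CTY} treated complete flows of bounded curvature. Wang \cite{W} based the argument on the almost monotonicity of a local entropy, which he derived from a Harnack inequality for its minimizers. Chan, Ma and Zhang \cite{CMZ} and He and Yan \cite{HY} go through the pointed Nash entropy. The proof in \cite{HY}, for compact manifolds, avoids the Harnack inequality but uses heat kernel bounds and a compactness argument. Recently Huang and Peng \cite{HP1,HP2} removed the curvature assumption for complete Ricci flows, by extending Wang's Harnack inequality to that setting.

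\medskip
Our proof uses no Harnack inequality, heat kernel, entropy minimizer, compactness theorem or injectivity radius estimate. As in \cite{W}, we show that the entropy stays almost nonnegative, and then that this excludes large curvature.

For the first step, let $v$ be Perelman's entropy density for a solution $u$ of the conjugate heat equation, and let $h\ge0$ solve the heat equation. On a closed manifold, $\int hv$ is nondecreasing. In \cite{P,HP2} this fact serves to prove the Harnack inequality. We use it directly. If $h$ starts as a cutoff function, it stays close to $1$ near $p$, so the initial logarithmic Sobolev inequality passes to any test function at a later time. On an open manifold we add the same absorbing potential $q$ to the equations for $h$ and $u$. The resulting error terms contain neither curvature nor entropy, and are easy to bound.

For the second step we use L. Cheng's observation \cite{C} that a suitably corrected Gaussian of scale $\theta$ has entropy $-\frac16\theta^2|Rm|^2+o(\theta^2)$. We place the Gaussian on the tangent space, which makes collapsing harmless. The distance cutoff, the point selection and the use of symmetrization are Perelman's.

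\medskip
In \cite{GHP}, pseudo-locality is applied to Type I singularities, following Naber \cite{N} and Enders, M\"uller and Topping \cite{EMT}. For closed manifolds our entropy formula gives this application as well, without the reduced distance. For the Ricci flow, such an approach is due to Mantegazza and M\"uller \cite{MM}.

\begin{theorem}\label{typeI}
Let $(g,\phi)$ solve (\ref{flow}) on $M\times[0,T)$, with $M$ closed, $T<\infty$, and $|Rm|\le C_0/(T-t)$. Suppose that $|Rm|(p_j,t_j)\to\infty$ for some $p_j\to p$, $t_j\to T$. For any $\lambda_i\to\infty$, a subsequence of the flows
\[
g_i(t)=\lambda_i\,g(T+t/\lambda_i),\qquad \phi_i(t)=\phi(T+t/\lambda_i),
\]
based at $p$, converges to a non-flat gradient shrinking Ricci soliton with constant scalar field.
\end{theorem}

Theorem \ref{main} is proved in Section 3, and Theorem \ref{typeI} in Section 4.

\section{Evolution equations and interior estimates}
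\label{prelim}

Set $\Box=\p_t-\Delta$ and $\Theta=|Rm|+|\na\phi|^2$, where $|Rm|^2=\sum R_{ijkl}^2$. Along (\ref{flow}) we have \cite{L}
\begin{equation}\label{evol}
\Box S=2|Sic|^2+2(\Delta\phi)^2,\qquad 2\,\dv Sic-\na S=-2\Delta\phi\,\na\phi,
\end{equation}
and $\Box|\na\phi|^2=-2|\na^2\phi|^2-2|\na\phi|^4$. The only estimate for the flow that we quote in proving Theorem \ref{main} is List's version of Shi's interior estimate. Its proof is a maximum principle argument with a cutoff function, and involves only the given cylinder.

\begin{proposition}\label{shi}
{\rm \cite{L}} If $B_{t_0}(x,r)$ is relatively compact and $\Theta\le r^{-2}$ on $B_{t_0}(x,r)\times[t_0-r^2,t_0]$, then for all $k\ge0$, at time $t_0$,
\[
|\na^kRm|+|\na^{k+2}\phi|\le C(n,k)\,r^{-k-2}\quad\text{on }B_{t_0}(x,r/2).
\]
\end{proposition}

\section{Proof of the Pseudo-Locality Theorem}

We rescale so that $r_0=1$, and write $d_t(x)=d_{g(t)}(p,x)$. In this section $C$ denotes constants depending only on $n$. Integrals are taken with respect to $dV_{g(t)}$, and $\iint$ means $\int_0^T\!\int dV\,dt$.

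For $b<1$, the set $\{(x,t):d_t(x)\le b\}$ is compact and $d$ is locally Lipschitz on it. Indeed, for $t$ near $t_0$ the metrics $g(t)$ and $g(t_0)$ are uniformly close on $B_{t_0}(p,1)$, so a curve from $p$ of $g(t)$-length at most $b$ stays in that ball.

\subsection{The distance function}

Differential inequalities for functions of $d$ are meant in the barrier sense. Thus $\Box F\ge G$ at a point means that some smooth function touching $F$ from above satisfies the inequality there. For $\Box F\le G$ one touches from below. The maximum principle applies to such inequalities. The next lemma is Perelman's \cite[Lemma 8.3]{P}, and his proof carries over because $Sic\le Ric$.

\begin{lemma}\label{dist}
Let $0<d_t(x)<1$ and $K>0$. The following hold at $(x,t)$, with barriers whose gradient has length one at that point.

{\rm (a)} If $Ric\le K$ on $B_t(p,r)$ and $r\le d_t(x)$, then $\Box d\ge-(n-1)/r-Kr$.

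{\rm (b)} If $Ric\le K$ on $\{d_t\le d_t(x)\}$, then $\p_td\ge-2n\sqrt K$.
\end{lemma}

\pf Let $\gamma:[0,l]\to M$ be a minimizing unit speed geodesic from $p$ to $x$. Let $a(s)$ be piecewise linear with $a(0)=0$, and put $I(a)=\int_0^l\big((n-1)a'^2-a^2Ric(\gamma',\gamma')\big)ds$.

Take $a=\min(s/r,1)$. For $Y$ parallel along $\gamma$, the length of the curve $\exp_{\gamma(s)}(a(s)Y(s))$, viewed as a function of its endpoint and of time, is a smooth upper barrier $\tilde d$ for $d$. The first and second variation formulas give, at $(x,t)$,
\[
|\na\tilde d|=1,\qquad \Delta\tilde d=I(a),\qquad \p_t\tilde d=-\int_\gamma Sic(\gamma',\gamma')\ge-\int_\gamma Ric(\gamma',\gamma').
\]
This proves (a). For (b), we need $\int_\gamma Ric(\gamma',\gamma')\le2n\sqrt K$. This follows from $I(a)\ge0$ for the choice $a=\min(1,\sqrt Ks,\sqrt K(l-s))$, which vanishes at both ends. \qed

\subsection{A weighted entropy formula}

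Here $g(t)$, $t\in[0,T]$, may be any smooth family of metrics on a closed manifold. Write $\p_tg=-2A$, $S={\rm tr}\,A$ and $\Box^*=-\p_t-\Delta+S$. For the flow (\ref{flow}), $A=Sic$. The density of the ${\cal W}$-functional at scale $\tau$ is
\[
v_\tau[w]=\tau(-4w\Delta w+Sw^2)-w^2\log w^2-\Big(n+\frac n2\log4\pi\tau\Big)w^2 .
\]
Let $q$ be a smooth function, let $\tau=\theta+T-t$, and let $h$ and $u=(4\pi\tau)^{-n/2}e^{-f}$ solve
\begin{equation}\label{hu}
(\Box+q)h=0,\qquad(\Box^*+q)u=0 .
\end{equation}
For every smooth function $z$ we then have
\begin{equation}\label{dual}
\frac d{dt}\int zu=\int(\Box z+qz)\,u .
\end{equation}
Set $v=v_\tau[\sqrt u]$. Then $v=Pu$, with $P=\tau(2\Delta f-|\na f|^2+S)+f-n$.

\begin{lemma}\label{formula}
We have
\[
\frac d{dt}\int hv=\int\tau\Big(2\Big|A+\na^2f-\frac g{2\tau}\Big|^2+\cE\Big)hu+\int\big(2\tau\ip{\na h}{\na q}-qh\big)u,
\]
where
\[
\cE=\Box S-2|A|^2+2\ip{2\,\dv A-\na S}{\na f}+2(Ric-A)(\na f,\na f).
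\]
Wherever (\ref{flow}) holds, $\cE=2(\Delta\phi-\ip{\na\phi}{\na f})^2\ge0$.
\end{lemma}

For $q=0$ this is the formula of Perelman and List. The expression $\cE$ appears in \cite{M1}.

\medskip
\pf Let $D=\p_t+\Delta-2\ip{\na f}{\na\,\cdot\,}$. By (\ref{hu}), $\frac d{dt}\int hPu=\int hu\,DP$, and
\[
Df=-|\na f|^2-S-q+\frac n{2\tau}.
\]
Bochner's formula and the variation formula for the Laplacian give
\begin{align*}
D|\na f|^2&=2|\na^2f|^2+2(Ric+A)(\na f,\na f)-2\ip{\na f}{\na(S+q)},\\
D\Delta f&=2|\na^2f|^2+2Ric(\na f,\na f)+2\ip A{\na^2f}+\ip{2\,\dv A-\na S}{\na f}-\Delta(S+q).
\end{align*}
Adding up,
\[
DP=2\tau\Big|A+\na^2f-\frac g{2\tau}\Big|^2+\tau\cE-\frac{2\tau}u\,\dv(u\na q)-q .
\]
Multiply by $hu$ and integrate by parts. The last assertion follows from (\ref{evol}). \qed

\subsection{The logarithmic Sobolev inequality and its propagation}

\begin{lemma}\label{lsi}
Assume {\rm(1)} and {\rm(2)}. If $0\le z\in C_c^\infty(B_0(p,1))$, $m=\int z^2>0$ and $\tau>0$, then at time $0$
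\[
\int v_\tau[z]\ge m\big(\log(1-\delta)-\tau-\log m\big).
\]
\end{lemma}

\pf By homogeneity we may take $m=1$. Let $z^*$ be the radially decreasing function on $\R^n$ that is equimeasurable with $z$. By (2) and the coarea formula, the P\'olya--Szeg\H o inequality holds in the form $\int|\na z|^2\ge(1-\delta)^{2/n}\int|\na z^*|^2$. The Euclidean logarithmic Sobolev inequality \cite{G} says that, for all $\tau'>0$,
\[
\int_{\R^n}\big(4\tau'|\na z^*|^2-z^{*2}\log z^{*2}\big)\ge n+\frac n2\log4\pi\tau' .
\]
Take $\tau'=(1-\delta)^{2/n}\tau$ and use (1). \qed

\begin{proposition}\label{prop}
Under the hypotheses of Theorem \ref{main} with $r_0=1$, suppose that $\sqrt T\le\frac1{60n}$ and that $Ric\le n/t$ on $B_t(p,\sqrt t)$ for $0<t\le T$. Let $\pi:N\to B_T(p,\frac14)$ be a local diffeomorphism, and pull back $g(T)$ and $\phi(T)$ to $N$. Then for all $\theta>0$ and all $w\in C_c^\infty(N)$ with $\int w^2=1$,
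\[
\int_Nv_\theta[w]\ge\log(1-\delta)-C(T+\theta)\Big(1+\int_N\big|v_\theta[w]\big|\Big).
\]
\end{proposition}

If $M$ is closed, one can take $q=0$ in the proof below and omit Steps 2 and 4.

\medskip
\pf {\bf Step 1: cutoff functions.} Fix a smooth nonincreasing function $\beta$, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac12,\infty)$, and set
\[
\xi=\beta(d_t+4n\sqrt t).
\]
Then $\xi=1$ where $d_t\le\frac14$. By Lemma \ref{dist}(a) with $r=\sqrt t$, we have $\Box(d_t+4n\sqrt t)\ge0$ where $\sqrt t\le d_t<1$. Hence, for $t>0$,
\begin{equation}\label{xi}
|\na\xi|\le C,\qquad\Box\xi\le C .
\end{equation}
Fix also $\chi\in C_c^\infty(B_0(p,1))$ with $\xi(\cdot,0)\le\chi\le1$ and $|\na\chi|_{g(0)}\le C$.

\medskip
{\bf Step 2: the absorbing potential.} The supports of $\chi$ and of all the $\xi(\cdot,t)$ lie in a compact set $K$. Choose a compact domain $\Omega$ containing $K$ in its interior. Embed a neighborhood of $\Omega$ in a closed manifold, by doubling, and extend $g(t)$ from $\Omega$ to any smooth family of metrics. We work on this closed manifold from now on.

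Let $\eta\in(0,1)$ be a parameter that will tend to $0$. Constants $C'$ may depend on everything except $\eta$, and $o(1)$ refers to $\eta\to0$. In Lemma \ref{formula} we have
\begin{equation}\label{E}
\cE\ge0\ \text{ on }\Omega,\qquad\cE\ge-C'(1+|\na f|^2)\ \text{ everywhere}.
\end{equation}

Put $\sigma=\xi+\eta$. By (\ref{xi}), $\Box\sigma^{-4}\ge-C_1\sigma^{-6}$ for some $C_1=C_1(n)>0$. Mollify $\sigma$ to a smooth $\tilde\sigma$ with $|\tilde\sigma-\sigma|\le\eta/2$ and $|\na\tilde\sigma|\le C$, and define $q=4(C_1+1)\tilde\sigma^{-2}$. Then
\[
(C_1+1)\sigma^{-2}\le q\le C\sigma^{-2},\qquad q^2+|\na q|^2\le Cq^3,
\]
and consequently
\begin{equation}\label{barriers}
(\Box+q)\,\xi^2\le C,\qquad(\Box+q)\,\sigma^{-4}\ge\sigma^{-6}.
\end{equation}

\medskip
{\bf Step 3: the two heat equations.} Solve (\ref{hu}) with the data
\[
h(\cdot,0)=\chi^2,\qquad u(x,T)=\eta^5+\sum_{\pi(y)=x}w(y)^2 .
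\]
The sum is locally a finite sum of smooth functions, since $w$ has compact support. The maximum principle and (\ref{barriers}) give
\begin{equation}\label{h}
0\le h\le1,\qquad h\ge\xi^2-Ct .
\end{equation}
By (\ref{dual}), $m=\int hu$ is constant in time, and $\frac d{dt}\int u=\int qu\ge0$. Since $\xi(\cdot,T)=1$ on the image of $\pi$, it follows that
\begin{equation}\label{mass}
1-CT\le m\le\int u\,\Big|_{t=0}\le\int u\,\Big|_{t=T}=1+o(1),\qquad\iint qu\le CT+o(1).
\end{equation}

\medskip
{\bf Step 4: the error terms.} We claim that, for small $\eta$,
\begin{equation}\label{errors}
\iint|\na h|^2u\le1,\qquad\iint q^3u\le C,\qquad\iint|\na f|^2u\le C',\qquad h\le C'\eta^2\ \text{ off }\Omega .
\end{equation}

The first bound is (\ref{dual}) for $z=h^2$, since $(\Box+q)h^2\le-2|\na h|^2$.

For the second, solve $(\Box+q)z=q^3$ with $z(\cdot,0)=0$. By (\ref{barriers}), $z\le C\sigma^{-4}$. Hence (\ref{dual}) gives
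\[
\iint q^3u=\int zu\,\Big|_{t=T}\le C\int\sigma^{-4}u\,\Big|_{t=T}\le C(1+C'\eta).
\]

For the third, integrate in time the identity
\[
\frac d{dt}\int u\log u=\int\big(|\na f|^2+S+q+q\log u\big)u .
\]
Here $u(\cdot,T)\le C'$, $u\log u\ge-1$, and $-qu\log u\le q\sqrt u\le q^2u+1$. So the second bound implies the third.

For the last, fix a smooth function $\zeta\ge0$ on the manifold, equal to $1$ near $K$ and supported in $\Omega$. Since $q\ge\eta^{-2}$ off $K$, we have $(\Box+q)(\zeta+C'\eta^2)\ge0$ for a suitable $C'$. Thus $h\le\zeta+C'\eta^2$, and the claim is proved.

\medskip
{\bf Step 5: comparison of the times $0$ and $T$.} Let $\tau_0=T+\theta$. By the Cauchy--Schwarz inequality and (\ref{errors}), $\iint|\na h||\na q|u\le C$. Lemma \ref{formula}, with (\ref{E}), (\ref{mass}) and (\ref{errors}), now yields
\begin{equation}\label{mono}
\int hv\,\Big|_{t=T}\ge\int hv\,\Big|_{t=0}-C\tau_0-o(1).
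\end{equation}

At $t=0$, an integration by parts gives
\[
\int hv=\int v_{\tau_0}[\chi\sqrt u]+\int\big(h\log h-4\tau_0|\na\chi|^2\big)u .
\]
Apply Lemma \ref{lsi} to $z=\chi\sqrt u$, and use $h\log h\ge h-1$ together with (\ref{mass}). We obtain
\begin{equation}\label{start}
\int hv\,\Big|_{t=0}\ge\log(1-\delta)-C\tau_0-o(1).
\end{equation}

At $t=T$, write locally $u=\eta^5+\sum w_i^2$, where the $w_i$ are the branches of $w\circ\pi^{-1}$. We have
\[
-4\sqrt u\,\Delta\sqrt u=-2\Delta u+\frac{|\na u|^2}u\le-2\Delta u+4\sum|\na w_i|^2=-4\sum w_i\Delta w_i .
\]
Since $-s\log s$ is subadditive, it follows that $v\le\sum v_\theta[w_i]+o(1)$ uniformly. Therefore, by (\ref{h}),
\begin{equation}\label{end}
\int hv\,\Big|_{t=T}\le\int_N(h\circ\pi)\,v_\theta[w]+o(1)\le\int_Nv_\theta[w]+CT\int_N\big|v_\theta[w]\big|+o(1).
\end{equation}
Combine (\ref{mono}), (\ref{start}) and (\ref{end}), and let $\eta\to0$. \qed

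\subsection{Selection of a point}

\begin{lemma}\label{point}
Suppose that $\sqrt T\le\frac1{10}$ and that the conclusion of Theorem \ref{main} fails. Let $c=\sqrt\alpha/(10n^2)$. Then there are $\bar x$, $\bar t\in(0,T]$ and $r\in(0,\sqrt{\bar t}\,]$ such that

{\rm (a)} $\Theta\le1/t$ on $B_t(p,\frac1{10})$ for $0<t\le\bar t$;

{\rm (b)} $B_{\bar t}(\bar x,r)\subset B_{\bar t}(p,\frac14)$, and $\Theta\le r^{-2}$ on $B_{\bar t}(\bar x,r)\times[\bar t-r^2,\bar t]$;

{\rm (c)} $\Theta(\bar x,\bar t)=c^2r^{-2}$.
\end{lemma}

\pf Let $t_*>0$ be the first time at which $t\Theta\ge\alpha$ somewhere in $\{d_t\le\frac1{10}\}$. Then (a) holds for any $\bar t\le t_*$. Put $\ell=\min(\sqrt t,\frac15-d_t)$, and let $(\bar x,\bar t)$ maximize $\ell^2\Theta$ on the compact set $\{d_t\le\frac15,\ t\le t_*\}$. Let $\bar\ell,\bar d,Q$ be the values of $\ell,d,\Theta$ at this point. Then $\bar\ell^2Q\ge\alpha$. Define $r=c\,Q^{-1/2}$, so that (c) holds and $r\le\bar\ell/40$.

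On the region
\[
\{(x,t):\ \bar t-r^2\le t\le\bar t,\ \ d_t(x)\le\bar d+\bar\ell/2\}
\]
we have $\ell\ge\bar\ell/2$, and hence $\Theta\le4Q\le r^{-2}$. By Lemma \ref{dist}(b), $\p_td\ge-4n^{3/2}\sqrt Q$ there. Let $x\in B_{\bar t}(\bar x,r)$. As $t$ decreases from $\bar t$, and as long as $(x,t)$ stays in the region,
\[
d_t(x)\le\bar d+r+4n^{3/2}\sqrt Q\,r^2\le\bar d+2r<\bar d+\bar\ell/2 .
\]
So $(x,t)$ stays in the region down to time $\bar t-r^2$. Since $\bar d+r<\frac15$, this proves (b). \qed

\subsection{An entropy gap}

The expansion in the next proof is due to Cheng \cite{C} when $\phi$ is constant. We derive it because we need a uniform remainder.

\begin{lemma}\label{gap}
For each $\kappa>0$ there are $\theta,b\in(0,1)$, depending only on $n$ and $\kappa$, with the following property. Suppose that the hypotheses of Proposition \ref{shi} hold and that $\Theta(x,t_0)\ge\kappa r^{-2}$. Then there are a local diffeomorphism $\pi:N\to B_{t_0}(x,r)$ and $w\in C_c^\infty(N)$ such that, for the data pulled back from time $t_0$,
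\[
\int_Nw^2=1,\qquad\int_N\big|v_{\theta r^2}[w]\big|\le C,\qquad\int_Nv_{\theta r^2}[w]\le-b .
\]
\end{lemma}

\pf By scaling, let $r=1$. Take $\pi=\exp_x$ on a ball $N=\{|y|<\rho\}\subset T_xM$. By Proposition \ref{shi} we can choose $\rho=\rho(n)$ so that $\pi$ is a local diffeomorphism, and the pulled-back metric is uniformly equivalent to the Euclidean one, with each derivative bounded in terms of $n$ and its order \cite[\S4]{H}. Write $dV=e^Ldy$. The classical expansion of the volume form \cite[Lemma 5.5]{LP} reads $L=L_2+L_3+L_4+O(|y|^5)$, where $L_k$ is homogeneous of degree $k$ and
\[
L_2=-\tfrac16Ric(y,y),\qquad L_4=-\tfrac1{40}(\na^2_{y,y}Ric)(y,y)-\tfrac1{180}|R(\cdot,y)y|^2 .
\]
All implied constants depend only on $n$.

Let $\E$ denote integration against the Gaussian measure $(4\pi\theta)^{-n/2}e^{-|y|^2/4\theta}dy$. Set
\[
Z=\E e^{-L},\qquad f=\frac{|y|^2}{4\theta}+2L+\log Z,\qquad u=(4\pi\theta)^{-n/2}e^{-f}.
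\]
Integration against $u\,dV$ is then $\E'F=Z^{-1}\E(Fe^{-L})$. Let $w$ be $\beta(|y|/\rho)\sqrt u$, normalized in $L^2$. The cutoff, the normalization, and the restriction to $N$ change the integrals below by amounts exponentially small in $1/\theta$, which we absorb in the remainders. Since $|v_\theta[\sqrt u]|\le C(1+|y|^2/\theta)u$, we have $\int|v_\theta[w]|\le C$.

By the Gauss lemma, $\theta|\na f|^2=|y|^2/4\theta+2y\cdot\p L+4\theta|\na L|^2$. An integration by parts in $y$ gives $\E'(|y|^2/2\theta-n)=-\E'(y\cdot\p L)$. Thus, modulo $O(\theta^{5/2})$,
\begin{align*}
\int v_\theta[w]&=\E'\big(\theta(|\na f|^2+S)+f-n\big)\\
&=\E'(y\cdot\p L+2L)+\log Z+\theta\,\E'\big(4|\na L|^2+S\big)\\
&=3\,\E L_2+5\,\E L_4-\tfrac72{\rm Var}\,L_2+\theta\,\E'\big(4|\na L|^2+R\big)-\theta\,\E'|\na\phi|^2 .
\end{align*}
In the last line we used $y\cdot\p L_k=kL_k$ and $\E L_3=0$, together with
\[
\E'L_2=\E L_2-{\rm Var}\,L_2,\qquad\log Z=-\E L_2-\E L_4+\tfrac12{\rm Var}\,L_2,
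\]
which hold to the same order, ${\rm Var}$ being the variance for $\E$.

The Gaussian has covariance $2\theta I$. Its second and fourth moments, and the Bianchi identities, give
\begin{gather*}
3\,\E L_2=-\theta R,\qquad{\rm Var}\,L_2=\tfrac29\theta^2|Ric|^2,\qquad5\,\E L_4=-\theta^2\big(\Delta R+\tfrac19|Ric|^2+\tfrac16|Rm|^2\big),\\
4\theta\,\E'|\na L|^2=\tfrac89\theta^2|Ric|^2,\qquad\theta\,\E'R=\theta R+\theta^2\Delta R,
\end{gather*}
again modulo $O(\theta^{5/2})$, with the right sides evaluated at $x$. The terms in $R$, $\Delta R$ and $|Ric|^2$ cancel, leaving
\[
\int v_\theta[w]=-\tfrac16\theta^2|Rm|^2(x)-\theta\,\E'|\na\phi|^2+O(\theta^{5/2}).
\]
Now $\E'|\na\phi|^2$ is nonnegative and equals $|\na\phi|^2(x)+O(\sqrt\theta)$. One of $|Rm|(x)$ and $|\na\phi|^2(x)$ is at least $\kappa/2$. In either case, $\int v_\theta[w]\le-\kappa^2\theta^2/48$ for a sufficiently small $\theta=\theta(n,\kappa)$. \qed

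\subsection{End of the proof}

Let $\ve\le\frac1{60n}$, and suppose that the conclusion of Theorem \ref{main} fails. Take $\bar x,\bar t,r$ from Lemma \ref{point}, and then $\pi,w,\theta,b$ from Lemma \ref{gap} with $\kappa=c^2$. Note that $b$ depends only on $n$ and $\alpha$. By Lemma \ref{point}(a) and (b), Proposition \ref{prop} applies on $[0,\bar t]$, at the scale $\theta r^2\le\bar t\le\ve^2$. It gives
\[
-b\ \ge\ \log(1-\delta)-C\ve^2 .
\]
This is false once $\ve$ and $\delta$ are small in terms of $n$ and $\alpha$. Theorem \ref{main} is proved.

\section{Blow-up limits at Type I singularities}

We now prove Theorem \ref{typeI}. Here $\tau=T-t$, and $C$ may depend on the flow.

We quote two results of List \cite{L}. First, a solution on a closed manifold and a finite time interval is noncollapsed below a fixed scale. Second, a sequence of complete pointed solutions has a smoothly convergent subsequence, with complete limit, if $|Rm|$ and $|\phi|$ are uniformly bounded on compact time intervals and the injectivity radii at the base points are bounded below at one time.

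By the maximum principle, $\phi$ and $|\na\phi|$ are bounded. With the Type I bound, the two results show that a subsequence of $(g_i,\phi_i,p)$ converges on $(-\infty,0)$. Since $|\na\phi_i|\to0$, the limit $(M_\infty,g_\infty)$ is a Ricci flow with constant scalar field.

\subsection{The limit is a soliton}

Let $\psi=(d_t^2+\tau)^{1/2}$. As $M$ is closed, Lemma \ref{dist}(a) holds at all distances. With $r=\min(d_t,\sqrt\tau)$ it gives $\Box\psi\ge-C\tau^{-1/2}$.

Choose $s_k\uparrow T$. At time $s_k$, take the square of a bump function of radius $\sqrt{T-s_k}$ about $p$, add a sufficiently small positive constant, and normalize to mass one. Let $u_k$ solve $\Box^*u_k=0$ with these final data. At time $s_k$ we have $\int\psi u_k\le C\sqrt\tau$ and, by volume comparison and Jensen's inequality, $\int v_\tau[\sqrt{u_k}]\le C$.

The bound $\int\psi u_k\le C\sqrt\tau$ persists at all earlier times, by (\ref{dual}) and comparison of $\psi$ with solutions of the heat equation. At time $0$, the entropy is bounded below by the logarithmic Sobolev inequality of $(M,g(0))$. Apply Lemma \ref{formula} with $h=1$ and $q=0$, and let $k\to\infty$ along a subsequence. We obtain a solution $u=(4\pi\tau)^{-n/2}e^{-f}$ of $\Box^*u=0$ on $[0,T)$ with
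\[
\int u=1,\qquad\int\psi u\le C\sqrt\tau,\qquad\int_0^T\!\!\int\tau\Big|Sic+\na^2f-\frac g{2\tau}\Big|^2u\,dV\,dt<\infty .
\]

The rescaled solutions $\lambda_i^{-n/2}u(\cdot,T+t/\lambda_i)$ have mass one, and at least half of it lies within distance $2C\sqrt{-t}$ of $p$. By interior parabolic estimates, they subconverge smoothly to a solution on $M_\infty$. This solution is nonzero at each time, hence positive. The last integral above is scale invariant, and its tails tend to zero. Therefore
\[
Ric(g_\infty)+\na^2f_\infty=\frac{g_\infty}{-2t}.
\]

\subsection{The soliton is not flat}

Suppose that $g_\infty$ is flat at some time, which we may take to be $-1$ after rescaling. On the universal cover $\R^n$, the function $f_\infty$ has Hessian $I/2$. Its unique minimum point is fixed by all deck transformations, so $M_\infty=\R^n$.

For large $i$, the data $(g_i,\phi_i)$ at time $-1$ then satisfy (1) and (2) of Theorem \ref{main}, with $\alpha=1$ and $r_0=1/\ve$. Fix such an $i$. The theorem gives $\Theta\le2$ on $B_{g_i(t)}(p,1)$ for $-\frac12\le t<0$. Lengths in these balls change by a bounded factor, so the balls contain a fixed neighborhood of $p$. The curvature is thus bounded near $p$ up to time $T$, contrary to the hypothesis. This proves Theorem \ref{typeI}.

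\begin{thebibliography}{GHP}
\small

\bibitem[CMZ]{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, {\it A local Sobolev inequality on Ricci flow and its applications}, arXiv:2111.05517.

\bibitem[CTY]{CTY} A. Chau, L.-F. Tam and C. Yu, {\it Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011), 55--85.

\bibitem[C]{C} L. Cheng, {\it The power series expansions of logarithmic Sobolev, ${\cal W}$-functionals and scalar curvature rigidity}, arXiv:2409.06117.

\bibitem[D]{D} G. Di Matteo, {\it Analysis of Type I singularities in the harmonic Ricci flow}, arXiv:1811.09563.

\bibitem[EMT]{EMT} J. Enders, R. M\"uller and P. M. Topping, {\it On Type I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011), 905--922.

\bibitem[G]{G} L. Gross, {\it Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem[GHP]{GHP} B. Guo, Z. Huang and D. H. Phong, {\it Pseudo-locality for a coupled Ricci flow}, arXiv:1510.04332.

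\bibitem[H]{H} R. S. Hamilton, {\it A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem[HY]{HY} W. He and L. Yan, {\it Pseudolocality of $G_2$-Laplacian flow}, arXiv:2610.38408.

\bibitem[HP1]{HP1} S. Huang and Z. Peng, {\it Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

\bibitem[HP2]{HP2} S. Huang and Z. Peng, {\it Local entropy and pseudolocality for complete Ricci flows}, arXiv:2612.05623.

\bibitem[LP]{LP} J. M. Lee and T. H. Parker, {\it The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem[L]{L} B. List, {\it Evolution of an extended Ricci flow system}, Comm. Anal. Geom. 16 (2008), 1007--1048; and Ph.D. thesis of the same title, Freie Universit\"at Berlin.

\bibitem[MM]{MM} C. Mantegazza and R. M\"uller, {\it Perelman's entropy functional at Type I singularities of the Ricci flow}, arXiv:1205.4143.

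\bibitem[M1]{M1} R. M\"uller, {\it Monotone volume formulas for geometric flows}, J. Reine Angew. Math. 643 (2010), 39--57.

\bibitem[M2]{M2} R. M\"uller, {\it Ricci flow coupled with harmonic map flow}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 101--142.

\bibitem[N]{N} A. Naber, {\it Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010), 125--153.

\bibitem[P]{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[W]{W} B. Wang, {\it The local entropy along Ricci flow. Part B: the pseudo-locality theorems}, arXiv:2010.09981.

\end{thebibliography}

\end{document}
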